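\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Rp}{\mathbb{R}_{>0}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Kb}{{\overline K}}
\newcommand{\Fb}{{\overline F}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\n}{^{(n)}}

\begin{document}

\title[Euclidean spectra of CM fields]{An elementary proof of the Shapira--Wang theorem on Euclidean spectra}
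\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shapira and Wang described the Euclidean and inhomogeneous spectra of a CM field $K$ of unit rank at least $3$, and deduced that the Euclidean minimum $M(K)$ is attained, isolated and computable. Their proof rests on rigidity theorems of Berend, Wang, and Lindenstrauss--Wang. We give a short proof of the full description that assumes none of these. The rigidity we need is derived from Dirichlet's unit theorem. The main new step uses only that an interval is connected and that the non-zero norms in a fractional ideal stay away from $0$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Background}

Division with remainder in the ring of integers $\cO_K$ of a number field $K$ is governed by how well elements of $K$ can be approximated by integers. Put $\Kb=K\otimes_\bQ\bR$, and let $N:\Kb\to[0,\infty)$ be the continuous extension of $|N_{K/\bQ}|$.

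\begin{definition}
For $x\in\Kb$ let $m(x)=\inf_{a\in\cO_K}N(x-a)$. The sets $\Spec(K)=m(K)$ and $\Spec(\Kb)=m(\Kb)$ are the {\bf Euclidean spectrum} and the {\bf inhomogeneous spectrum}. The {\bf Euclidean minimum} is $M(K)=\sup\Spec(K)$. It is {\bf attained} if every $x\in\Kb$ satisfies $N(x-a)\leq M(K)$ for some $a\in\cO_K$.
\end{definition}

Thus $K$ is norm-Euclidean exactly when $m<1$ on $K$; see the survey \cite{L95}. Three basic questions arise.
\begin{enumerate}
\item Do the two spectra agree, and what is their shape?
\item Is $M(K)$ attained, and is it an isolated point of $\Spec(\Kb)$?
\item Can $M(K)$ be computed?
\end{enumerate}

Cerri \cite{C05,C06,C07} answered them for non-CM fields of unit rank at least $2$. For these fields the spectra agree, and their non-zero values are rational and form a sequence decreasing to $0$. The minimum $M(K)$ is attained, isolated and computable, and $m$ equals $M(K)$ at only finitely many classes modulo $\cO_K$, all of them in $K$. His method is to apply Berend's theorem \cite{B83} to the action of the units on the torus $\Kb/\cO_K$.

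For a CM field, a finite-index group of units has infinitely many invariant subtori, and Berend's theorem does not apply. Shapira and Wang \cite{SW14} settled the three questions for CM fields of unit rank at least $3$. They used the classification of topological self-joinings by Lindenstrauss and Wang \cite{LW12}, which depends in turn on Berend's theorem and on Wang's theorem on non-hyperbolic actions \cite{W12}. We know of no other proof.

\subsection{Statement of main results}

We give a self-contained proof of the main theorem of \cite{SW14}. The function $m$ descends to $X=\Kb/\cO_K$, and the points of $K/\cO_K$ are called {\bf rational}.

\begin{theorem}[Shapira--Wang]\label{main}
Let $K$ be a CM field of degree $2s$ and unit rank $s-1\geq3$. Then $\Spec(\Kb)=\Spec(K)\subset\bQ$, and the following hold.
\begin{enumerate}
\item The spectrum consists of $0$ and of numbers
\[
\mu_{1,1}>\mu_{1,2}>\cdots>\nu_1>\mu_{2,1}>\mu_{2,2}>\cdots>\nu_2>\cdots,
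\]
where $\lim_{k\to\infty}\mu_{n,k}=\nu_n$ for each $n\geq1$, and $\lim_{n\to\infty}\nu_n=0$.
\item The points of $X$ at which $m=\mu_{n,k}$ are rational and finite in number.
\item The rational points at which $m=\nu_n$ form a finite non-empty set. The irrational points at which $m=\nu_n$ are exactly the irrational points of a finite union of $s$-dimensional affine subtori.
\end{enumerate}
\end{theorem}

As in \cite{SW14}, this combines with Cerri's results on non-CM fields to give the following.

\begin{corollary}\label{cor}
Let $K$ be a number field of unit rank at least $3$. Then $M(K)$ is attained, isolated in $\Spec(\Kb)$, and computable in finite time. The points of $X$ at which $m=M(K)$ are rational and finite in number.
\end{corollary}

The complexity bound for non-CM fields, which is the other subject of \cite{SW14}, is not treated here.

The proof of Theorem \ref{main} uses Dirichlet's unit theorem and textbook facts about tori and Dedekind domains. It has three parts.

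First, Proposition \ref{nonhyp} is a form of Wang's theorem \cite{W12} for totally real fields, and it contains the case of Berend's theorem that we need. We obtain it from the device of expanding a small vector, which goes back to Cassels and Swinnerton-Dyer \cite{CS55} and Furstenberg \cite{F67}, together with the iteration in Boshernitzan's proof of Furstenberg's theorem \cite{Bo94}.

Second, Proposition \ref{joining} is the theorem of Lindenstrauss and Wang in the totally real case. The idea of using Wang's theorem here is theirs, as is the observation that infinitely many invariant subtori must be dense. Their controlled recurrence argument and repeated construction of subtori are replaced by Lemma \ref{path}, which is the main new step. Yu \cite{Y20} gave a different elementary argument for the analogous action of $\times2,\times3,\times5$ on the $2$-torus, by tracking orbits backwards near an invariant line.

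Third, we pass to the spectrum along the lines of \cite{C06} and \cite{SW14}. The minimization of the norm on an affine subspace, carried out in coordinates in \cite{SW14}, becomes an orthogonal projection. The finite cover of $X$ used there is also unnecessary, because $X$ is itself a product.

\section{Generalities}

\subsection{Notation}

From now on $K$ is a CM field whose maximal totally real subfield $F$ has degree $s\geq4$. Choosing one embedding of $K$ above each embedding of $F$, we identify the algebras
\[
\Kb=\bC^s,\qquad \Fb=F\otimes_\bQ\bR=\bR^s .
\]
Then $N(y)=\prod_i|y_i|^2$, complex conjugation preserves $K$, and no coordinate of a non-zero element of $K$ vanishes. We write $e_1,\dots,e_s$ for the standard basis, $|y|=\max_i|y_i|$, and $\cl$ for closure. Sequences of vectors carry superscripts.

The letter $T$ denotes a torus $\Fb/\fa$, where $\fa$ is a fractional ideal of $F$. Its rational points are those of $F/\fa$. Vectors and their images in a torus are denoted by the same symbols.

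\begin{definition}
A {\bf line} in $X$ is the image of $p+\xi\Fb$, where $p\in K$ and $\xi\in K^\times$. Its {\bf direction} is $F\xi$.
\end{definition}

A line is thus a rational translate of an $s$-dimensional subtorus.

\begin{lemma}\label{ray}
Both half-axes $\pm\Rp e_i$ are dense in $T$. If $0\neq v\in\bC e_i$, then the closure of $\Rp v$ in $X$ is a line or all of $X$.
\end{lemma}

\begin{proof}
The closure of a ray is a closed connected subsemigroup of a torus, hence a subtorus. It is stable under $\cO_F$, because $\theta\in\cO_F$ multiplies the given vector by the real number $\theta_i$. Its tangent space is therefore spanned by a non-zero $F$-subspace of $F$, respectively of $K$.
\end{proof}

\subsection{The group of units}

Let $U$ be the group of totally positive units of $F$. By Dirichlet's theorem, $U\cong\bZ^{s-1}$ is a cocompact lattice in
\[
A=\{a\in\Rp^s: a_1\cdots a_s=1\}.
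\]
It acts on $T$ and on $X$ by multiplication.

The letter $G$ always denotes a finite-index subgroup of $U$, and a set is called {\bf invariant} if it is preserved by some such $G$. A rational point has a finite orbit, so it is fixed by some $G$. Hence invariance survives translation by a rational point, as well as finite intersections.

\begin{lemma}\label{units}
Every $G$ has the following properties.
\begin{enumerate}
\item There is $\kappa\geq1$ such that for each $a\in A$ some $g\in G$ satisfies $\kappa^{-1}\leq g_k/a_k\leq\kappa$ for all $k$. We say that $g$ {\bf approximates} $a$.
\item For each $i$, the set $\{g_i:g\in G\}$ is dense in $\Rp$.
\item For $i\neq j$ there is $\alpha\in\bR$ such that the closure of $\{(g_j,g_i):g\in G\}$ contains $(\rho,\rho^\alpha)$ for all $\rho>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is cocompactness. The map $g\mapsto g_i$ is injective, so its image is not cyclic, which gives (2).

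The points $(\log g_j,\log g_i)$ form a subgroup of $\bR^2$ of rank $s-1\geq3$. Its closure $H$ is not discrete, so it contains a one-dimensional subspace. If that subspace is not $\{0\}\times\bR$, let $\alpha$ be its slope. If it is, then $H=\bR^2$ by (2), and any $\alpha$ will do.
\end{proof}

\begin{lemma}\label{basic}
For $\delta>0$, the set $Y_\delta=\{z\in X:m(z)\geq\delta\}$ is closed and invariant, and does not contain $0$. If $z$ is rational, then $m(z)=N(y)$ for some lift $y\in K$ of $z$; in particular $m(z)\in\bQ$.
\end{lemma}

\begin{proof}
As an infimum of continuous functions, $m$ is upper semicontinuous. Units preserve $N$ and $\cO_K$, and $m(0)=0$. Finally, on $q^{-1}\cO_K$ the function $N$ takes values in the discrete set $q^{-2s}\bZ$.
\end{proof}

\section{Rigidity along one eigendirection}

Fix an index $i$, and let $U$ act on $T\times\Rp$ by $g(x,t)=(gx,g_it)$. For a subset $Z$, write $Z_t=\{x:(x,t)\in Z\}$. Suppose $Z$ is closed and invariant. By Lemma \ref{units}(2) and the compactness of $T$, if one slice $Z_t$ is non-empty then all are, and if one slice equals $T$ then all do.

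\subsection{Expanding small vectors}

\begin{lemma}\label{sweep}
Let $v\n\in\Fb\setminus\bR e_i$ tend to $0$, and let $y\in T$ and $G$ be given. After passing to a subsequence, there are $g\n\in G$ such that $g\n_i\to1$ and $g\n v\n\to y$ in $T$.
\end{lemma}

\begin{proof}
Let $Z$ be the closure of the union of the $G$-orbits of the points $(v\n,1)$. It suffices to show that $Z=T\times\Rp$, since this can then be applied to every tail of the sequence. Passing to a subsequence and changing signs, we may assume $v\n_j>0$ for a fixed $j\neq i$. Choose a third index $k$.

Given $\lambda>0$, let $g\n$ approximate the element $a\in A$ with $a_j=\lambda/v\n_j$, $a_k=1/a_j$, and all other coordinates $1$. All coordinates of $g\n v\n$ other than the $j$-th tend to $0$. Taking a limit point, we find $(\lambda'e_j,t)\in Z$ with $\lambda'\geq\lambda/\kappa$ and $\kappa^{-1}\leq t\leq\kappa$. Since $\lambda$ is arbitrary and $T$ is compact, there are points
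\[
(\lambda_ne_j,t_n)\in Z,\qquad\lambda_n\to\infty,
\]
converging to some $(x,t)\in T\times\Rp$.

By Lemma \ref{units}(3), $Z$ also contains $(\rho\lambda_ne_j,\rho^\alpha t_n)$ for all $\rho>0$. Given $c>0$, take $\rho=1+c/\lambda_n$ and let $n\to\infty$. This gives $(x+ce_j,t)\in Z$. Hence $Z_t=T$ by Lemma \ref{ray}.
\end{proof}

\subsection{The theorems of Wang and Berend}

\begin{proposition}\label{nonhyp}
Let $Z\subsetneq T\times\Rp$ be closed and invariant. There are an integer $q\geq1$ and a constant $C>0$ such that
\[
Z_t\subset q^{-1}\fa+[-Ct,Ct]\,e_i\qquad\text{for all }t>0.
\]
\end{proposition}

\begin{proof}
Let $G$ preserve $Z$. Call $x\in T$ {\bf special} if it lies in the image of $F+\bR e_i$, and call $(x,t)$ special if $x$ is. Units preserve this property.

\smallskip
\noindent{\bf Step 1.} \emph{Suppose $(x+v\n,t_n)\in Z$, where $x$ is special, $v\n\to0$ in $\Fb$, and $t_n\to t>0$. Then $v\n\in\bR e_i$ for all large $n$.}

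Write $x=p+ce_i$ with $p$ rational. If the claim fails, apply Lemma \ref{sweep} to the stabilizer of $p$ in $G$. For any $y\in T$ we obtain, along a subsequence, units $g\n$ with $g_i\n\to1$ and
\[
g\n(x+v\n)=p+cg\n_ie_i+g\n v\n\longrightarrow x+y .
\]
So $Z_t=T$, a contradiction.

\smallskip
\noindent{\bf Step 2.} \emph{Every non-empty closed invariant set $W\subset T\times\Rp$ contains a special point.}

Suppose $W$ contains none. We first show that for each rational $b\in T$ the closed invariant set
\[
W[b]=\{(y,t)\in W:(y+b,t)\in W\}
\]
is non-empty. All units in this step are taken from a finite-index subgroup preserving $W$. Pick $(x,t)\in W$ and distinct units $g\n$ such that $g\n_i\to1$ and $g\n x$ converges. The differences $(g^{(n+1)}-g\n)x$ lift to vectors $v\n\to0$. None of these lies in $\bR e_i$: otherwise, dividing by $g^{(n+1)}-g\n\in F^\times$ would show that $x$ is special. Along a subsequence, Lemma \ref{sweep} gives units $h\n$ with $h\n_i\to1$ and
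\[
h\n g^{(n+1)}x-h\n g\n x\longrightarrow b .
\]
If $y$ is a limit point of $h\n g\n x$, then $(y,t)\in W[b]$.

The set $W[b]$ again has no special points, so we may iterate. List the rational points of $T$ as $b_1,b_2,\dots$, and form
\[
W\supset W[b_1]\supset W[b_1][b_2]\supset\cdots.
\]
The slices of these sets at $t=1$ are nested, compact and non-empty, so they share a point $y$. Then $W_1$ contains every $y+b_k$, and hence equals $T$. But $0$ is special, a contradiction.

\smallskip
\noindent{\bf Step 3.} Let $(x,t)\in Z$. By Step 2, its $G$-orbit closure contains a special point. By Step 1, some point of the orbit is then special, and hence so is $x$.

Step 1 therefore applies at every $(x,t)\in Z$. It gives a neighborhood of $(x,t)$ in $Z$ whose projection to $T$ lies in $x+[-1,1]e_i$. Finitely many such neighborhoods cover the compact set $Z\cap(T\times[1,2])$. So there are $q$ and $C$ with
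\[
Z_t\subset q^{-1}\fa+[-C,C]\,e_i\qquad(1\leq t\leq2).
\]
For general $t$, choose $g\in G$ with $1\leq g_it\leq2$. Then $Z_t=g^{-1}Z_{g_it}$ and $g_i^{-1}\leq t$, which gives the result.
\end{proof}

\begin{corollary}\label{berend}
A closed invariant set $B\subsetneq T$ is a finite set of rational points.
\end{corollary}

\begin{proof}
Apply Proposition \ref{nonhyp} to $B\times\Rp$ and let $t\to0$.
\end{proof}

\section{Spectra of CM fields}

\subsection{Splitting the torus}\label{split}

Let $\xi\in K^\times$. The $\cO_F$-module $\cO_K/(\cO_K\cap F\xi)$ is finitely generated and torsion-free, hence projective. So $\cO_K=\fa\xi\oplus\fb\eta$ for some $\eta\in K$ and fractional ideals $\fa,\fb$ of $F$. The map $(x,w)\mapsto x\xi+w\eta$ gives an identification
\[
X=T\times T',\qquad T=\Fb/\fa,\quad T'=\Fb/\fb,
\]
under which $U$ acts diagonally. The lines of direction $F\xi$ are the sets $T\times\{b\}$ with $b$ rational. Corollary \ref{berend} now yields the following.

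\begin{lemma}\label{online}
A closed invariant subset of $X$ either contains a given line or meets it in a finite set of rational points.\qed
\end{lemma}

Let $Y\subsetneq X$ be closed and invariant. For each $i$ and each sign, the set $\{(x,t)\in T\times\Rp:(x,\pm te_i)\in Y\}$ is closed and invariant. It is proper, because half-axes are dense in $T'$. Applying Proposition \ref{nonhyp} to these $2s$ sets, we find $q$ and $C>0$ such that, for every $i$ and every real $t\neq0$,
\begin{equation}\label{axis}
(x,te_i)\in Y\quad\Longrightarrow\quad x\in q^{-1}\fa+\bigl[-C|t|,C|t|\bigr]e_i .
\end{equation}

\subsection{Closed invariant subsets of $X$}

The next lemma says that $Y$ can approach a line from outside at only finitely many points. To prove it, we push a nearby point away from the line by an interval's worth of elements of $A$. Each image lands near a rational point by \eqref{axis}, and this rational point cannot change along the interval.

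\begin{lemma}\label{path}
Let $Y\subsetneq X$ be closed and invariant, and let $L$ be a line. Then $L\cap\cl(Y\setminus L)$ is finite.
\end{lemma}

\begin{proof}
After translating by a rational point, we may choose the splitting so that $L=T\times\{0\}$. Let $G$ preserve $Y$, let $\kappa$ be its constant from Lemma \ref{units}, and let $q,C$ be as in \eqref{axis}.

Suppose $(x\n,w\n)\in Y$, where $x\n\to x$ and $0\neq w\n\to0$ in $\Fb$. We will show that $x\in q^{-1}\fa$, which proves the lemma. Passing to a subsequence and renumbering the coordinates, assume $w\n_1\neq0$ for all $n$. Fix a small $\epsilon>0$, and put $\epsilon'=2C\kappa^2\epsilon$ and $R_n=\epsilon/|w\n_1|$. For large $n$ we have $R_n>1$. Consider the path in $A$ given by
\[
a\n(\tau)=\bigl(R_n,\;R_n^{-\tau},\;R_n^{\tau-1},\;1,\dots,1\bigr),\qquad 0\leq\tau\leq1 .
\]
We claim that, for all large $n$, every $\tau$ admits some $p\in q^{-1}\fa$ with
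\begin{equation}\label{near}
\bigl|a\n(\tau)\,(x\n-p)\bigr|<\epsilon' .
\end{equation}

Indeed, take any sequence $\tau_n$, and let $g\n\in G$ approximate $a\n(\tau_n)$. Each limit point of $g\n(x\n,w\n)$ lies in $Y$ and has the form $(x',te_1)$ with $\epsilon/\kappa\leq|t|\leq\kappa\epsilon$. By \eqref{axis}, $x'$ is within $C\kappa\epsilon$ of $q^{-1}\fa$. Units preserve $q^{-1}\fa$, so for each large $n$ there is $p\in q^{-1}\fa$ with $|g\n(x\n-p)|<2C\kappa\epsilon$. This gives \eqref{near} for $\tau=\tau_n$. Since the $\tau_n$ were arbitrary, the claim follows.

Fix a large $n$. If $p$ and $p'$ both satisfy \eqref{near} for the same $\tau$, then
\[
|N_{F/\bQ}(p-p')|<(2\epsilon')^s,
\]
because the coordinates of $a\n(\tau)$ have product $1$. The non-zero norms in $q^{-1}\fa$ are bounded away from $0$, so $p=p'$ provided $\epsilon$ is small. As \eqref{near} is an open condition on $\tau$, the point $p$ is a locally constant function of $\tau$. It is therefore constant on $[0,1]$.

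For each $k$, the $k$-th coordinate of $a\n(0)$ or of $a\n(1)$ is at least $1$. So \eqref{near} at the two endpoints gives $|x\n-p|<\epsilon'$. Letting $n\to\infty$ and then $\epsilon\to0$, we conclude that $x\in q^{-1}\fa$.
\end{proof}

\begin{proposition}\label{joining}
A closed invariant set $Y\subsetneq X$ contains only finitely many lines, and the rest of $Y$ is a finite set of rational points.
\end{proposition}

\begin{proof}
For a given direction, Corollary \ref{berend} applied to $\{b\in T':T\times\{b\}\subset Y\}$ shows that $Y$ contains only finitely many lines of that direction. Suppose $Y$ contains a sequence of lines with distinct directions. Two lines through $0$ with distinct directions generate $X$. Hence a non-trivial character of $X$ is constant on at most one line of the sequence, and has mean zero on all the others. By Weyl's criterion the lines equidistribute, so $Y=X$. This contradiction proves the first assertion.

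Let $Y'$ be the complement in $Y$ of the lines contained in $Y$. It is invariant, and by Lemma \ref{online} it meets every line in a finite set of rational points. Fix a splitting, and let $B$ be the projection of $\cl(Y')$ to $T'$. If $B\neq T'$, then $Y'$ lies in finitely many lines by Corollary \ref{berend}, and we are done.

If $B=T'$, then $\cl(Y')$ contains a point $(x,e_1)$. By \eqref{axis}, $x=p+ce_1$ with $p$ rational. Applying Lemma \ref{units}(2) to a group that fixes $p$ and preserves $Y'$, we see that $\cl(Y')$ contains the ray
\[
(p,0)+\Rp\,(ce_1,e_1).
\]
By Lemma \ref{ray} it contains a line $L$. Then $L\subset Y$, so $Y'\subset Y\setminus L$, and therefore $L\subset\cl(Y\setminus L)$. This contradicts Lemma \ref{path}.
\end{proof}

\begin{remark}
The hypothesis $s\geq4$ was used only in Lemma \ref{units}(3); elsewhere $s\geq3$ suffices. It cannot be dropped from Proposition \ref{joining}, since \cite{LW12} constructs non-homogeneous orbit closures in rank $2$.
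\end{remark}

\subsection{The spectrum on a line}

For a line $L$, put $\nu(L)=\inf_{z\in L}m(z)$.

\begin{lemma}\label{linespec}
Let $L$ be a line not containing $0$.
\begin{enumerate}
\item $\nu(L)>0$, and $m=\nu(L)$ at every irrational point of $L$.
\item The set $m(L)$ consists of $\nu(L)$ and an infinite sequence decreasing strictly to $\nu(L)$. Each of these values is taken at a finite, non-zero number of rational points of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde L=p+\cO_K+\xi\Fb$ be the preimage of $L$ in $\Kb$, so that $\nu(L)=\inf_{\tilde L}N$. The map
\[
\Pi(y)=\xi\sqrt{-1}\,\im(y/\xi)=\tfrac12\bigl(y-(\xi/\bar\xi)\,\bar y\bigr)
\]
is the orthogonal projection of $\Kb$ with kernel $\xi\Fb$, and it maps $K$ to $K$. Hence, for some integer $q\geq1$,
\[
\Pi(\tilde L)=\Pi(p+\cO_K)\subset\tilde L\cap q^{-1}\cO_K .
\]
In particular, for $y\in\tilde L$ the point $\Pi(y)$ is a non-zero element of $K$, so none of its coordinates vanishes. Since
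\[
|y_i|^2=|\Pi(y)_i|^2+|y_i-\Pi(y)_i|^2\qquad\text{for each }i,
\]
we get $N(y)\geq N(\Pi(y))>0$, with equality only if $y=\Pi(y)$.

The values of $N$ on $q^{-1}\cO_K$ are discrete. So $N$ has a positive minimum on $\tilde L$, and takes it only at points of $q^{-1}\cO_K$. Thus $\nu(L)>0$, and $m=\nu(L)$ at some rational point of $L$. By Lemma \ref{basic}, every such rational point lies in the finite set $q^{-1}\cO_K/\cO_K$.

For $\delta>\nu(L)$, the set $Y_\delta$ does not contain $L$. By Lemma \ref{online}, $Y_\delta\cap L$ is a finite set of rational points. This proves (1). It also shows that each value of $m$ on $L$ is taken at only finitely many rational points, and that only finitely many values exceed any given $\delta>\nu(L)$. Since $L$ has infinitely many rational points, $m(L)$ is infinite, and (2) follows.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
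Let $\delta>0$. A line lies in $Y_\delta$ exactly when $\nu(L)\geq\delta$, and such a line avoids $0$. By Lemma \ref{basic} and Proposition \ref{joining},
\begin{equation}\label{level}
Y_\delta=E_\delta\cup\bigcup_{\nu(L)\geq\delta}L,
\end{equation}
where the union is finite and $E_\delta$ is a finite set of rational points. Infinitely many lines avoid $0$, and each of them has $\nu(L)>0$. Hence their values $\nu(L)$ form an infinite sequence $\nu_1>\nu_2>\cdots$ tending to $0$.

Let $\delta$ be a positive value of $m$. By \eqref{level} and Lemma \ref{linespec}, it is taken at a finite, non-zero number of rational points. The irrational points at which it is taken are exactly those on the finitely many lines with $\nu(L)=\delta$. In particular there are none unless $\delta$ is one of the $\nu_n$. Together with $m(0)=0$ and Lemma \ref{basic}, this gives $\Spec(\Kb)=\Spec(K)\subset\bQ$. It also gives (2) and (3), once (1) is known.

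For (1), put $\nu_0=\infty$ and take $\delta=\nu_n$ in \eqref{level}. On a line with $\nu(L)>\nu_n$ we have $m\geq\nu_{n-1}$. So, up to a finite set, $\Spec(\Kb)\cap(\nu_n,\nu_{n-1})$ comes from the lines with $\nu(L)=\nu_n$. There is at least one such line, there are finitely many, and each contributes a sequence decreasing strictly to $\nu_n$. Hence $\Spec(\Kb)\cap(\nu_n,\nu_{n-1})$ is itself such a sequence, which we call $\mu_{n,1}>\mu_{n,2}>\cdots$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The non-CM case is Cerri's theorem, recalled in the introduction. Let $K$ be CM. Then $M(K)=\mu_{1,1}$ is isolated, and it is taken at only finitely many points, all rational. By Lemma \ref{basic} it is attained.

As noted in \cite{SW14}, Cerri's proof that his algorithm terminates \cite[Proposition 4.25]{C05} requires only these properties. For completeness we give a direct procedure, based on the same covering idea.

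For an integer $q\geq1$, let $M_q$ be the maximum of $m$ on the finite set $q^{-1}\cO_K/\cO_K$. This number is computable. Indeed, by Lemma \ref{units}(1) every $y\in K^\times$ has a multiple $gy$, $g\in U$, with $|gy|\leq\kappa N(y)^{1/(2s)}$. So for rational $z$, the value $m(z)$ is found by inspecting the lifts of the finite orbit $Uz$ in an explicit box.

Fix $u\in U\setminus\{1\}$ and an integer $R\geq|u|$, and put $r_q=1/(q(R+1))$. Consider the open sets
\begin{gather*}
\{y:|y-p|<r_q\}\quad(p\in q^{-1}\cO_K),\\
\{y:N(y-a)<M_q\}\quad(a\in\cO_K).
\end{gather*}
Suppose they cover $\Kb$, and let $m(y)\geq M_q$. For every $n\in\bZ$, the point $u^ny$ differs from a point of $q^{-1}\cO_K$ by a vector $v\n$ with $|v\n|<r_q$. Then $uv\n-v^{(n+1)}$ lies in $q^{-1}\cO_K$ and has size less than $1/q$, so it is zero. Thus $v\n=u^nv^{(0)}$ is bounded for $n\in\bZ$. No coordinate of $u$ equals $1$, so $v^{(0)}=0$ and $y\in q^{-1}\cO_K$. It follows that $M(K)=M_q$.

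Conversely, the sets do cover $\Kb$ when $q$ is a common denominator of the points at which $m=M(K)$. By periodicity and compactness, they cover $\Kb$ exactly when finitely many of them cover a closed fundamental parallelepiped of $\cO_K$. For a given finite subfamily this is a first-order statement about the real field, so it is decidable by Tarski's theorem \cite{T51}. A search through all $q$ and all finite subfamilies therefore stops, and returns $M(K)$.
\end{proof}

\end{document}
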